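\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact Multifractal Spectra and Conformal Invariance at a Solvable
2D Metal-Insulator Transition in the Spin-Orbit Symmetry Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct and solve a two-dimensional (2D) quantum network in the
spin-orbit (symplectic) symmetry class which undergoes a metal-insulator
transition. Its bulk, surface, and corner multifractal exponents, including
those of generalized multifractality, are obtained in closed form. We prove
the conformal relation between corner and surface exponents for every angle
and every finite moment, and the conformal covariance of the bulk multipoint
correlation functions. The spectra obey Weyl symmetry and the observables
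fuse additively, yet the spectra are not parabolic. Non-parabolicity
therefore does not by itself exclude conformal invariance. The network
shares its symmetry class, but not its universality class, with the usual
tight-binding models.
\end{abstract}

\maketitle

Wave functions (WFs) at an Anderson metal-insulator transition (MIT)
fluctuate on all length scales, and their moments define a continuous
spectrum of multifractal (MF) exponents \cite{EM}. In two dimensions one
would like to describe this spectrum by a conformal field theory. Whether
this is possible is still disputed.

Obuse \textit{et al.}\ \cite{Obuse} found numerically that the corner and
surface exponents at the 2D spin-orbit MIT are related as conformal
invariance requires \cite{Cardy84}, for three angles and for moments of low
order. They also saw that the bulk spectrum is not parabolic. These two
findings have since come to be regarded as conflicting. Conformal invariance
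and ``Abelian fusion'' were shown to force parabolicity \cite{BWZ,KCGM,PG},
and the strong non-parabolicity of the generalized MF spectrum at this MIT
was then taken to mean that local conformal invariance fails \cite{KGM},
although tests of the exponential map keep succeeding
\cite{Obuse10,Babkin}. Recently Mu \textit{et al.}\ \cite{MSZ} defended
conformal invariance at the quantum Hall transition by arguing that its
spectrum is parabolic after all. Exact solutions have not settled the
matter: Dirac fermions in random gauge fields have parabolic spectra
\cite{LFSG}, and at the spin quantum Hall transition only a discrete set of
exponents is known \cite{SQH}.

In this Letter we exhibit a 2D MIT in the spin-orbit class at which both
findings of Ref.~\cite{Obuse} are exact. We prove the corner relation for all
angles and all generalized moments, prove covariance under arbitrary
conformal maps, and compute the non-parabolic spectra. The model is a network
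of chaotic cavities whose shapes are set by percolation and whose contacts
form a tree. We do not prove conformal invariance for the tight-binding model
simulated in Ref.~\cite{Obuse}.

Conformal fields with non-quadratic dimensions are familiar in classical loop
models, where they count nested loops \cite{Cardy00,SSW,MWW,CGK,HL}. We use
that idea, together with results on critical first-passage percolation
\cite{Yao,JY}. The new step is an exact identity which turns the WF moments
of a unitary scattering problem into such loop observables, with weights that
carry the Weyl symmetry of the spin-orbit class.

We first recall the relations at issue. Generalized moments $P_\lambda$ of
WFs are labeled by weights $\lambda=(q_1,q_2,\ldots)$ \cite{GMZ,KGM}, and
$\lambda=(q,0,\ldots)$ gives $|\psi|^{2q}$. With the mean intensity
normalized to one, the exponents in a sample of size $L$ are defined by
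\begin{equation}
\overline{P_\lambda(z)}=L^{-\Delta^{\rm x}_\lambda+o(1)},
\qquad {\rm x}={\rm b},{\rm s},\theta .
\label{def}
\end{equation}
The bar is the disorder average, and $z$ lies in the bulk, on a straight
reflecting edge, or at a corner of angle $\theta$. Conformal invariance
predicts
\begin{equation}
\Delta^\theta_\lambda=\frac{\pi}{\theta}\,\Delta^{\rm s}_\lambda .
\label{corner}
\end{equation}
Weyl symmetry \cite{MFME,GMZ} is invariance under permutations and sign
changes of the variables
\begin{equation}
\sigma_j=q_j+c_j/2,\qquad c_j=3-4j ,
\label{weyl}
\end{equation}
and includes $\Delta_q=\Delta_{1-q}$. The fusion property verified by the
construction of the observables is $P_\lambda P_\mu=P_{\lambda+\mu}$ at
coinciding points. Its counterpart for bulk points at distance $r$ is
\begin{equation}
\overline{P_\lambda(z_1)P_\mu(z_2)}=
r^{\Delta^{\rm b}_{\lambda+\mu}-\Delta^{\rm b}_\lambda-\Delta^{\rm b}_\mu}
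L^{-\Delta^{\rm b}_{\lambda+\mu}+o(1)} .
\label{fusion}
\end{equation}
Parabolicity means $\Delta_\lambda\propto\sum_jq_j(q_j+c_j)$.

Our sample is the part of the triangular lattice covering a fixed polygon
dilated by $L$. A fixed part of its boundary is called the electrode, and
observation points stay at a distance of order $L$ from it. Each site is
independently open with probability $p$ and blocked otherwise. The
\textit{cost} of a lattice path is the number of its blocked sites, and
$N(z)$ is the least cost of a path in the sample from the electrode to $z$.
An \textit{island} of level $k$ is a connected component of $\{N\geq k\}$.
Its sites with $N=k$ form its \textit{dot}. The whole sample is the island of
level zero, whose dot includes the electrode. Every other island lies in a
unique island of the previous level, its parent, and the two dots are
adjacent.

Each dot is a chaotic cavity. It is joined to the dot of its parent by one
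ideal point contact, and the dot of level zero is joined to an external lead.
Every site carries a stub, that is, a port of its cavity closed by a mirror,
in which the WF is read. Each contact, stub, and the lead supports $M\geq1$
Kramers pairs of channels. The scattering matrices of the cavities are drawn
independently from the circular symplectic ensemble (CSE). The network is
thus unitary and invariant under a time reversal whose square is $-1$.

We write $\tilde X=\sigma_yX^T\sigma_y$ for the dual of a matrix, with the
Pauli matrix acting on every Kramers pair. Quaternion matrices are those with
$\tilde X=X^\dagger$. Matrix sizes are counted in Kramers pairs, and
accordingly $\Det X=|\det X|^{1/2}$ and $\Tr X=\frac12{\rm tr}\,X$. In a
suitable orthonormal basis, fixed below, the amplitudes of the scattering
states in the stub at $z$ form an $M\times M$ quaternion matrix $\psi(z)$,
whose columns label the Kramers pairs of states. Let $\rho_j$ be $\Det$ of the
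Gram matrix of the first $j$ columns, so that $\rho_1$ is the intensity of
one state, and let $\rho_0=1$. In analogy with Refs.~\cite{GMZ,KGM,BWZ14} we
define
\begin{equation}
P_\lambda(\psi)=\prod_{j=1}^M(\rho_j/\rho_{j-1})^{q_j}
=\prod_{j=1}^M h_{jj}^{2q_j}.
\label{P}
\end{equation}
Here $\psi=uh$, where $u\in{\rm Sp}(M)$ is quaternion unitary and $h$ is upper
triangular with positive diagonal. Evidently
$P_\lambda P_\mu=P_{\lambda+\mu}$.

The results are expressed through $w(\lambda)=w_+(\lambda)w_-(\lambda)$,
where
\begin{align}
w_+(\lambda)&=\prod_{j=1}^M\frac{\Gamma(2M+2-2j+q_j)}{\Gamma(2M+2-2j)},
\nonumber\\
w_-(\lambda)&=\prod_{j=1}^M\frac{\Gamma(2M-1+2j-q_j)}{\Gamma(2M-1+2j)}.
\label{w}
\end{align}
We take real weights with all $|\sigma_j|<2M+\frac12$, which is exactly the
range of finite moments. In a multipoint function every partial sum of the
weights must lie in this range. We shall prove three statements.

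(i) The network is a metal for $p>1/2$ and an insulator for $p<1/2$.

(ii) At $p=1/2$, Eqs.~(\ref{def}), (\ref{corner}), and (\ref{fusion}) hold
for all $0<\theta<2\pi$, with
\begin{align}
\Delta^{\rm b}_\lambda&=\frac{3}{4\pi^2}\arccos^2\frac{w(\lambda)}{2}
-\frac1{12},\label{bulk}\\
\Delta^{\rm s}_\lambda&=\frac{3}{2\pi^2}\arccos^2\frac{\sqrt3\,w(\lambda)}{2}
-\frac1{24}.\label{surface}
\end{align}
For $x>1$, $\arccos^2x$ stands for $-{\rm arccosh}^2x$.

(iii) At $p=1/2$, let the sample be any bounded Jordan domain $\Omega$ whose
whole boundary is the electrode. Send the lattice spacing to zero, and then
send to zero the resolution $\epsilon$ of the probes, defined below. For
distinct points $z_1,\ldots,z_n$ the limit
\begin{equation}
{\cal G}_\Omega(z_1,\ldots,z_n)=\lim\,
\overline{\prod_i\epsilon^{-\Delta_i}P_{\lambda_i}(z_i)},
\label{G}
\end{equation}
where $\Delta_i=\Delta^{\rm b}_{\lambda_i}$, exists and is finite and
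positive. For every conformal map $f$ onto another such domain,
\begin{equation}
{\cal G}_\Omega(\{z_i\})=\prod_i|f'(z_i)|^{\Delta_i}\,
{\cal G}_{f(\Omega)}(\{f(z_i)\}).
\label{cov}
\end{equation}

We start with the average $\langle\cdots\rangle$ over the cavities at fixed
geometry. For probes at distinct sites we claim that
\begin{equation}
\Big\langle\prod_iP_{\lambda_i}(z_i)\Big\rangle=
\frac{\prod_iw_+(\lambda_i)}{w_+(\sum_i\lambda_i)}
\prod_{{\rm islands}\ I}w(\lambda_I),
\label{loop}
\end{equation}
where $\lambda_I$ is the sum of the weights of the probes in $I$. Islands
without probes contribute $w(0)=1$.

To prove this, orient every link $e$ (contact, stub, or lead) away from the
source. The part of the network behind $e$ is closed, so its reflection
matrix $R_e$ is unitary and self-dual. For a stub $R_e=1$. Write
$R_e^{-1}=U_e\tilde U_e$ with $U_e$ unitary. This fixes $U_e$ up to a right
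factor in ${\rm Sp}(M)$, which we choose uniformly and independently for each
link. The incident waves are the columns of $U_{\rm lead}$. If the forward
amplitudes on $e$ are written as $U_e\psi_e$, the backward ones are
$\tilde U_e^{-1}\psi_e$, and $\psi_{\rm lead}=1$.

Consider a cavity with entrance $e$ and with exits $e_1,\ldots,e_k$ leading to
probes, and condition on everything behind its exits. Close its other ports
with their reflection matrices, which almost surely gives a self-dual unitary
matrix $S$ on $k+1$ ports. The CSE is the unique distribution invariant under
$S\to VS\tilde V$ for all unitary $V$. Such a transformation of the open
ports commutes with closing the others, so $S$ belongs to the CSE. The same
is then true of $S'=VS\tilde V$ with
$V=\diag(1,U_{e_1}^{-1},\ldots,U_{e_k}^{-1})$. For $S'$ the incoming and
outgoing amplitudes at exit $a$ both equal $\psi_{e_a}$, as at a mirror.
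Solving the scattering equations gives
\begin{equation}
\psi_{e_a}=g_a\psi_e ,
\label{transfer}
\end{equation}
where $g_a$ depends only on $S'$ and on the free factor in $U_e$. Their
distribution does not depend on the conditioning. Proceeding from the deepest
cavities outwards, we conclude that the matrices $g$ of different cavities
are independent. All multiple reflections are included here.

To find the distribution of $g$, stack the $g_a$ into an $m\times M$ matrix,
$m=kM$, and put $S'=(1+iK)(1-iK)^{-1}$. The quaternion Hermitian matrix $K$
has the Cauchy density $\propto\Det(1+iK)^{-\gamma}$ with $\gamma=4m+4M-2$
\cite{Brouwer}. Incoming and outgoing amplitudes have the form
$(1\mp iK)\phi$. Label the entrance block by 0 and the exit block by 1. The
mirror condition is $K_{10}\phi_0+K_{11}\phi_1=0$. In terms of
\begin{equation}
Q=K_{11}^{-1},\quad Y=-QK_{10},\quad \kappa=K_{00}-K_{01}QK_{10},
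\end{equation}
it gives $\phi_1=Y\phi_0$, and the amplitudes at the entrance are
$(1\mp i\kappa)\phi_0$. Hence $U_e=(1-i\kappa)(1+\kappa^2)^{-1/2}u$ with $u$
uniform in ${\rm Sp}(M)$, and $g$ is the quaternion matrix
\begin{equation}
g=Y(1+\kappa^2)^{-1/2}u .
\end{equation}
The substitution $K_{10}=-K_{11}Y$ has Jacobian $(\Det Q)^{-4M}$, and the
inversion of $K_{11}$ has Jacobian $(\Det Q)^{-2(2m-1)}$. Furthermore,
$K=\diag(\kappa,0)+H^\dagger K_{11}H$ with $H=(-Y,1)$. Therefore
\begin{gather}
dK=(\Det Q)^{-\gamma}\,dQ\,dY\,d\kappa,\nonumber\\
\Det(1+iK)=\Det(1+i\kappa)\,\frac{\Det(Q+iZ)}{\Det Q},
\end{gather}
where $Z=1+Y(1+i\kappa)^{-1}Y^\dagger$. The powers of $\Det Q$ cancel in the
measure. Next,
$iZ=i(1+gg^\dagger)+Y\kappa(1+\kappa^2)^{-1}Y^\dagger$, and the last term is
removed by a shift of $Q$. Rescaling $Q$ by $(1+gg^\dagger)^{1/2}$ on both
sides shows that the integral over $Q$ is proportional to
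$\Det(1+gg^\dagger)^{2m-1-\gamma}$. The Jacobian from $Y$ to $g$ depends on
$\kappa$ alone. The density of $g$ is thus proportional to
\begin{equation}
\Det(1+g^\dagger g)^{-(2m+4M-1)} .
\label{density}
\end{equation}

By rescaling $\Xi$, Eq.~(\ref{density}) equals a constant times
\begin{equation}
\int_{\Xi>0}d\Xi\,(\Det\Xi)^{2M}e^{-\Tr\Xi}\;
(\Det\Xi)^{2m}e^{-\Tr g\Xi g^\dagger},
\end{equation}
where $\Xi$ is $M\times M$ quaternion Hermitian. The first two factors are
the Laguerre ensemble known from the theory of delay times \cite{BFB}, and the
last two are a Gaussian density for $g$. Write $\Xi=\tau\tau^\dagger$ with
$\tau$ upper triangular. Then $g_a=G_a\tau^{-1}$, where the $G_a$ are
standard Gaussian quaternion matrices, independent of each other and of
$\tau$. Since $d\Xi\propto\prod_j\tau_{jj}^{4j-3}d\tau$, the $\tau_{jj}^2$
are independent gamma variables of shape $2M-1+2j$. By Gram-Schmidt
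orthogonalization, the $h_{jj}^2$ of $G_a$ are independent gamma variables of
shape $2(M+1-j)$. Thus $\langle P_\mu(G_a)\rangle=w_+(\mu)$ and
$\langle P_\mu(\tau^{-1})\rangle=w_-(\mu)$.

Now let $\psi=uh$. The distribution (\ref{density}) is unchanged by
$g\to gu$, and diagonal entries of triangular matrices multiply. With
$\mu=\sum_a\mu_a$ this yields
\begin{equation}
\Big\langle\prod_aP_{\mu_a}(g_a\psi)\Big\rangle=
w_-(\mu)\prod_aw_+(\mu_a)\;P_\mu(\psi).
\label{step}
\end{equation}
Seen from the entrance of a cavity, the observables behind it fuse into the
single observable $P_\mu$, with no correction. Iterating Eq.~(\ref{step}) up
to the lead proves Eq.~(\ref{loop}). For one probe,
\begin{equation}
\overline{P_\lambda(z)}=\overline{w(\lambda)^{N(z)+1}} .
\label{one}
\end{equation}
For $\lambda=(1,0,\ldots)$ we have $w=1$, so the mean intensity is one
everywhere.

Statement (i) follows from Eq.~(\ref{one}) and standard percolation estimates
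\cite{Grimmett}. Take a bulk point, with the whole boundary as electrode. The
least cost of crossing a planar region equals the largest number of disjoint
blocked paths obstructing the crossing \cite{Yao,JY}. Thus $N>k$ requires $k$
disjoint blocked circuits around $z$, the $j$th of diameter at least $j$. For
$p>1/2$, exponential decay of blocked connections and the van den
Berg-Kesten (BK) inequality bound this probability by $C^ke^{-ck^2}$. All
moments (\ref{one}) then stay between positive constants as $L\to\infty$, as
in a metal. On the other hand, differentiation of Eq.~(\ref{one}) at $q=0$
gives $\overline{\ln\rho_1}=-(\overline N+1)/2M$. For $p<1/2$, $\overline N$
grows linearly in $L$, at a rate comparable to the inverse percolation
correlation length \cite{CCD,Yao19}. The typical intensity decays
exponentially, with localization length $(1/2-p)^{-4/3+o(1)}$ \cite{SW}.

From now on $p=1/2$. We need two published results. Let $T$ be the least cost
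of crossing the shell $R<|z|<\Lambda R$, either a full annulus or a sector of
angle $\theta$. Let $\nu(y)$ be the number of partial sums
$X_1+\cdots+X_k$, $k\geq1$, that are smaller than $y$, where the $X_k>0$ are
independent and identically distributed. As $R\to\infty$, $T$ converges in
distribution to a count of nested conformal loops or arcs, which by Koebe's
theorem lies between $\nu(y-\ln5)$ and $\nu(y)$. For the annulus,
$y=\ln\Lambda$ and \cite{SSW,Yao}
\begin{equation}
\overline{e^{\Delta X}}=\frac{1}{2\cos(\frac\pi3\sqrt{1+12\Delta})},
\qquad \Delta<\frac5{48}.
\label{mgfb}
\end{equation}
For the sector, $y=(\pi/\theta)\ln\Lambda$ and \cite{JY}
\begin{equation}
\overline{e^{\Delta X}}=\frac{\sqrt3}{2\cos(\frac\pi6\sqrt{1+24\Delta})},
\qquad \Delta<\frac13 .
\label{mgfs}
\end{equation}
Both formulas continue to rapidly decaying characteristic functions, so $X$
has a density.

For each $w>0$ the equation $w\,\overline{e^{\Delta X}}=1$ has a unique
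solution. These solutions are the functions $\Delta^{\rm b}(w)$ and
$\Delta^{\rm s}(w)$ of Eqs.~(\ref{bulk}) and (\ref{surface}). Conditioning
$F(y)=\overline{w^{\nu(y)}}$ on the first step gives
\begin{equation}
F(y)=\Pr(X\geq y)+w\int_0^yF(y-x)\Pr(X\in dx).
\end{equation}
After multiplication by $e^{\Delta y}$ the kernel is a probability density
and the source decays exponentially. The key renewal theorem \cite{Feller}
then implies
\begin{equation}
\lim_{y\to\infty}e^{\Delta y}F(y)\in(0,\infty).
\label{renewal}
\end{equation}

Moments are dominated by rare configurations, so convergence in distribution
does not suffice to carry Eq.~(\ref{renewal}) to the lattice. We also need
that the least cost $T$ of crossing a rectangle of fixed shape satisfies
\begin{equation}
\overline{e^{tT}}\leq C(t)\quad\text{for every real }t,
\label{bound}
\end{equation}
uniformly in its size and orientation. The Russo-Seymour-Welsh and BK
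inequalities \cite{Grimmett} give $\Pr(T\geq j)\leq Cc^j$ with $c<1$, which
proves Eq.~(\ref{bound}) for small $t$. To reach all $t$, cut the rectangle
into $\ell$ disjoint lanes along the crossing direction, in the spirit of
Ref.~\cite{Aizenman}. A lane is crossed by chaining $O(\ell)$ crossings of
squares and $2\times1$ rectangles. These fall into a bounded number of
families, each consisting of independent variables. By H\"older's inequality,
$\overline{e^{t_0T_{\rm lane}}}\leq C^\ell$ for some $t_0>0$ independent of
$\ell$. The lanes are independent and $T$ is at most the smallest of their
costs, so $\Pr(T\geq j)\leq C^{\ell^2}e^{-\ell t_0j}$. Choosing $\ell t_0>t$
proves Eq.~(\ref{bound}), since rectangles too small to be cut have bounded
$T$. The bound extends to any path or circuit assembled from a bounded number
of rectangle crossings.

We can now prove (ii). Surround $z$ by shells with radii $R_k=R_0\Lambda^k$,
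$\Lambda>4$, up to a fixed small fraction of $L$. Let $N_0$ be the sum of
their independent crossing costs. At each radius $R_k$ take the cheapest
circuits in $R_k/2<|z'-z|<R_k$ and in $R_k<|z'-z|<2R_k$ (in a sector, paths
from side to side), and the cheapest crossing from $R_k/2$ to $2R_k$. By
planarity these three paths connect the optimal crossings of adjacent shells.
If $E_k$ is their total cost, then
\begin{equation}
0\leq N-N_0\leq E\equiv\sum_kE_k+E_* ,
\label{glue}
\end{equation}
where $E_*$ pays for the connections to $z$ and to the electrode. The $E_k$
are independent and obey Eq.~(\ref{bound}) with constants independent of
$\Lambda$, while $E_*$ obeys it with constants independent of $L$. For
$1/s+1/s'=1$, $s>1$,
\begin{equation}
\overline{e^{tN}}\leq\big(\overline{e^{stN_0}}\big)^{1/s}
\big(\overline{e^{s'|t|E}}\big)^{1/s'},
\label{holder}
\end{equation}
and the same holds with $N$ and $N_0$ interchanged. The last factor is at
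most a constant times $L^{O(1/\ln\Lambda)}$. The average of $e^{stN_0}$
factorizes over the shells, and by Eq.~(\ref{bound}) the factors converge as
$k\to\infty$ to their continuum values. Put
$\Delta^\theta(w)=(\pi/\theta)\Delta^{\rm s}(w)$. Equation~(\ref{renewal})
shows that all limit points of $-\ln\overline{e^{tN}}/\ln L$ lie between
$\Delta^{\rm x}(e^{st})/s$ and $s\Delta^{\rm x}(e^{t/s})$, up to
$O(1/\ln\Lambda)$. Letting $\Lambda\to\infty$ and then $s\to1$ we obtain
\begin{equation}
\overline{w^{N}}=L^{-\Delta^{\rm x}(w)+o(1)},\qquad w>0 .
\label{lattice}
\end{equation}
Together with Eq.~(\ref{one}), this proves Eqs.~(\ref{def}), (\ref{corner}),
(\ref{bulk}), and (\ref{surface}).

For two probes, let $N_{12}$ be the deepest level at which they share an
island. Up to a constant, Eq.~(\ref{loop}) equals
\begin{equation}
w(\lambda+\mu)^{N_{12}}\,w(\lambda)^{N(z_1)-N_{12}}\,
w(\mu)^{N(z_2)-N_{12}} .
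\end{equation}
Use one family of shells around both points, from radius $2r$ outwards, and
one around each point, up to radius $r/3$. Their summed costs $N_0$, $N_1$,
$N_2$ are independent. The whole central disk has $N\geq N_0$, so
$N_{12}\geq N_0$. An island containing both points meets every circuit that
separates them, so $N_{12}$ is at most the maximum of $N$ on such a circuit.
Hence $N_{12}=N_0$ and $N(z_i)=N_0+N_i$, up to connection costs of the type
(\ref{glue}). The estimate (\ref{holder}) then gives Eq.~(\ref{fusion}). If
instead the electrode is a single bulk site, shells around it and around one
probe give $\overline{P_\lambda}=r^{-2\Delta^{\rm b}_\lambda+o(1)}$. The
point-contact definition of the exponents \cite{BWZ14,MSZ} thus leads to the
same spectrum.

We turn to (iii). Given an island and everything outside it, its rim is
blocked and its remaining sites are still independent. Its dot consists of the
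rim and the sites joined to the rim by open paths. At $p=1/2$ the two types of
site can be interchanged at alternate levels without changing the
distribution. The islands are therefore distributed exactly as the interiors
of the nested interfaces of critical percolation with an open boundary
(cf.\ Ref.~\cite{Yao}). These interfaces converge to the conformal loop
ensemble CLE$_6$ \cite{CN,Yao}. This ensemble is conformally invariant, and,
given its outermost loops, the domains they enclose contain independent
copies of it. Each loop around $z$ defines a domain, the component of its
complement containing $z$. The logarithm of the conformal radius of this
domain, seen from $z$, decreases from loop to loop by the steps $X$ of
Eq.~(\ref{mgfb}) \cite{SSW}.

A probe of resolution $\epsilon$ at $z$ is defined as follows. Take the
deepest island around $z$ whose conformal radius exceeds $\epsilon$, and read
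the WF at the site of its dot closest to $z$. The distance from $z$ to the
boundary of a domain lies between a quarter of the conformal radius and the
full radius, so the probe is displaced by at most $\epsilon$, up to a lattice
spacing. In Eq.~(\ref{loop}), $\lambda_I$ now collects those points from which
$I$ has conformal radius above $\epsilon$. Conformal radii converge with the
loops, by Carath\'eodory's theorem, and almost surely differ from $\epsilon$.
The number of contributing islands is bounded by the costs of reaching the
disks of radius $\epsilon/4$ around the points, which obey
Eq.~(\ref{bound}). At fixed $\epsilon$ the average therefore converges to its
CLE$_6$ value.

Let the $k_i$th loop around $z_i$ be the first that surrounds no other probe,
let $D_i$ be its domain, and let $r_i$ be the conformal radius of $D_i$. The
$D_i$ are disjoint. Given the loops up to this stage, those inside different
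$D_i$ are independent and contribute $\prod_iF_i(\ln(r_i/\epsilon))$. Here
$F_i$ is $F$ for $w=w(\lambda_i)$, and $F(y)=1$ for $y\leq0$. If the limit may
be taken under the average, Eq.~(\ref{renewal}) gives
\begin{equation}
{\cal G}_\Omega={\rm const}\times\overline{W\prod_ir_i^{-\Delta_i}} .
\label{explicit}
\end{equation}
The constant depends on the weights only, and $W$ is the product of
$w(\lambda_I)$ over the loops up to this stage. Under a conformal map $W$ is
unchanged and $r_i$ is multiplied by $|f'(z_i)|$, which is Eq.~(\ref{cov}).

It remains to justify the limit. For $\epsilon\leq1$ the quantity being
averaged is at most $\prod_iC^{k_i}\max(1,r_i^{-\Delta_i})$, and the $r_i$ are
bounded above. Since $k_i=1+\max_{j\neq i}N_{ij}$, the circuit bound on
$N_{ij}$ and Eq.~(\ref{bound}) show that $k_i$ has all exponential moments.
Let $n_i$ count the loops around $z_i$ with conformal radius above some
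$\epsilon_i$. Then $r_i\leq\epsilon_i$ implies $n_i<k_i$. On the lattice,
$n_i$ is at least the cost of crossing an annulus around $z_i$ with inner
radius $2\epsilon_i$ and a fixed small outer radius. These annuli are
disjoint, so their costs are independent. For $t>0$ and $s>1$ we find
\begin{align}
\Pr(r_i\leq\epsilon_i\text{ for all }i)
&\leq\overline{e^{(t/s)\sum_i(k_i-n_i)}}\nonumber\\
&\leq C\prod_i\epsilon_i^{\Delta^{\rm b}(e^{-t})/s}.
\end{align}
The exponent tends to $5/48$ as $t\to\infty$ and $s\to1$. Summing over dyadic
$\epsilon_i$ shows that $\prod_ir_i^{-a_i}$ has a finite mean whenever all
$a_i<5/48$. As every $\Delta_i<5/48$, H\"older's inequality makes the upper
bound integrable. Dominated convergence completes the proof of (iii).

The arguments for parabolicity concern neutral correlators in the plane, with
$\sum_i\lambda_i=-(c_1,\ldots,c_M)$, or $\sum_iq_i=1$ for ordinary moments.
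These exist here as well. Equation~(\ref{w}) can be written as
\begin{equation}
w(\lambda)\propto\prod_j\Gamma(2M+\tfrac12+\sigma_j)\,
\Gamma(2M+\tfrac12-\sigma_j),
\label{wsym}
\end{equation}
so under neutrality complementary sets of probes have equal weights $w$. In
particular, loops around all probes drop out of $W$. If the other loops are
counted from the last one surrounding a fixed disk that contains all probes,
the preceding bounds are uniform in $\Omega$. Hence Eq.~(\ref{explicit})
converges, as $\Omega$ exhausts the plane, to the same average over
whole-plane CLE$_6$, which is M\"obius invariant \cite{CN,GMQ}. Given a
M\"obius map $f$, add a probe of weight zero at its pole, and one at
$f(\infty)$ in the image. This does not alter ${\cal G}$. Then $W$ and the
$D_i$ depend only on how the loops split the marked points and $\infty$ into
two sets, and not on which side is the inside. Thus Eq.~(\ref{cov}) holds in
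the plane for all M\"obius maps that keep the $z_i$ finite.

We now examine the spectra. By Eq.~(\ref{wsym}) they have the Weyl symmetry
(\ref{weyl}), with precisely the constants $c_j$ of the spin-orbit class, in
the bulk, at the surface, and at every corner. Our scattering states are
normalized by their incident flux, so the termination of the spectra of
normalized eigenstates \cite{Obuse} does not occur. The spectra are analytic
and tend to $-\infty$ at the ends of the allowed range. They are therefore not
parabolic on any interval. For $M=1$,
\begin{equation}
w(q)=\tfrac12\,\Gamma(2+q)\,\Gamma(3-q),
\end{equation}
and Eq.~(\ref{bulk}) gives $\Delta_q^{\rm b}/[q(1-q)]\approx0.043$, $0.046$,
and $0.077$ at $q=1/2$, $1$, and $2$. For $M=2$ we have $w(2,0)=5/3$ and
$w(1,1)=1/3$, so that
$\Delta^{\rm b}_{(1,1)}/\Delta^{\rm b}_{(2,0)}\approx-1.16$, where
parabolicity demands $-2$. The test used in Ref.~\cite{KGM} would thus reject
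conformal invariance for this network, although Eq.~(\ref{cov}) holds.

Neither the chaotic cavities nor the finite range of $q$ is essential. For
$M=1$, replace each cavity by a closed helical channel which passes through
all its ports and carries an independent uniform phase, and put a barrier of
transparency $0<{\cal T}<1$ in its entrance. A self-dual $2\times2$ reflection
matrix is a pure phase, so the intensity is constant along each channel. From
parent to child it is multiplied by
${\cal T}/|1-\sqrt{1-{\cal T}}e^{i\varphi}|^2$, and the round-trip phases
$\varphi$ are independent and uniform. Equation~(\ref{loop}) then holds with
unit prefactor and
\begin{equation}
w(q)={}_2F_1(q,1-q;1;1-1/{\cal T}),
\end{equation}
and (ii) and (iii) follow for all real $q$. At large $q$ this weight behaves
as $q^{-1/2}e^{cq}$, whereas a parabolic spectrum would require a pure
exponential.

These results do not contradict the derivations in
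Refs.~\cite{BWZ,KCGM,PG}, which assume that the operator product of two MF
fields contains only one conformal family, or one twist family. They show that
the assumptions of those derivations cannot be inferred from conformal
covariance, Weyl symmetry, the rule $P_\lambda P_\mu=P_{\lambda+\mu}$, and the
leading fusion law (\ref{fusion}), since all four hold here. The model also
suggests what is omitted: a large interface may pass between two nearby
probes, and we expect such events to contribute further families. We have not
constructed the full operator product expansion.

The network is not in the universality class of the model of
Ref.~\cite{Obuse}. Its contacts depend nonlocally on the disorder and form no
cycles, and its exponents depend on $M$. The ratio of the slopes of
$\Delta^{\rm s}_q$ and $\Delta^{\rm b}_q$ at $q=0$ is exactly 3, compared with
$0.417/0.173\approx2.4$ there. Conformal invariance of the generic spin-orbit
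MIT remains an open question.

In summary, we solved a 2D MIT in the spin-orbit symmetry class and found its
generalized bulk, surface, and corner spectra. The conformal relation observed
numerically in Ref.~\cite{Obuse} holds at this transition for all angles and
all finite moments, and the bulk multipoint functions are conformally
covariant. Since the spectra are not parabolic, conformal invariance at
Anderson transitions should be tested through geometric relations such as
Eqs.~(\ref{corner}) and (\ref{cov}).

\end{document}
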